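\documentclass[12pt]{article}
\title{One-variable criteria for counting imaginaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cI}[1]{(\mathrm{I}_{#1})}
\newcommand{\cU}[1]{(\mathrm{U}_{#1})}
\newcommand{\cE}[1]{(\mathrm{E}_{#1})}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\maketitle

\begin{abstract}
Johnson showed that elimination of $\exists^\infty$ in $T^{\eq}$ can be tested on sets of unary imaginaries. We find the exact range of this criterion. It holds for the quantifier $\exists^{\ge\kappa}$ in all structures, saturated or not, if and only if $\kappa$ is regular. Testing equivalence relations in one variable suffices if and only if $\kappa$ is $\aleph_0$ or strongly inaccessible. For finite sets we give a bound with optimal exponent. As applications, we prove an Ax--Kochen--Ershov principle for uniform finiteness of imaginaries in Hensel minimal fields, and show that the Shelah expansion of an o-minimal group eliminates $\exists^\infty$ in all imaginary sorts. The latter answers a question of Halevi, Hasson and Peterzil on $T$-convex fields.
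\end{abstract}

\section{Conventions}
Throughout, $M$ is a one-sorted structure, not necessarily saturated. Definitions may use parameters.

\begin{definition}
An interpretable set $X$ has \emph{uniform finiteness} if, in each definable family of subsets of $X$, the finite members have bounded size. It has \emph{bounded quotients} if, for each definable family $\{E_a\}$ of equivalence relations on $X$, the finite sets among the $X/E_a$ have bounded size. We say that \emph{$M^{\eq}$ eliminates $\exists^\infty$} if all interpretable sets have uniform finiteness.
\end{definition}
These properties are unchanged by passing to an elementary extension.

\begin{observation}\label{basic}
If $X$ has bounded quotients, then there are also bounds for families of equivalence relations on subsets of $X$: add the complement as one more class. Hence every definable quotient of a definable subset of $X$ has uniform finiteness. Conversely, if $M^{\eq}$ eliminates $\exists^\infty$, then every interpretable $X$ has bounded quotients, since the sets $X/E_a$ are the fibers of a definable map in $M^{\eq}$.
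\end{observation}

\begin{example}\label{minimal}
A strongly minimal set has bounded quotients, because a finite quotient has a cofinite class, whose complement has bounded size. So does a dense o-minimal set: the boundary points of the classes form a finite set, of bounded size $m$, and there are at most $2m+1$ classes.
\end{example}

Following \cite{J}, an interpretable set $X$ is a \emph{set of unary imaginaries} if its elements code pairwise distinct subsets of $M^1$, by means of a single definable relation on $X\times M$.

\begin{definition}
For an infinite cardinal $\kappa$, consider these conditions on $M$.
\begin{itemize}
\item[$\cI\kappa$] For every definable family $\{D_a\}$ of subsets of an interpretable set, $\{a:|D_a|\ge\kappa\}$ is definable.
\item[$\cU\kappa$] The same holds for families of subsets of a set of unary imaginaries.
\item[$\cE\kappa$] For every definable family $\{E_a\}$ of equivalence relations on $M^1$, the set $\{a:|M/E_a|\ge\kappa\}$ is definable.
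\end{itemize}
\end{definition}
Equivalence classes are subsets of $M$, so $\cI\kappa\Rightarrow\cU\kappa\Rightarrow\cE\kappa$. When $M$ is $\aleph_0$-saturated, compactness shows that $\cI{\aleph_0}$ holds exactly when $M^{\eq}$ eliminates $\exists^\infty$, and $\cE{\aleph_0}$ holds exactly when $M$ has bounded quotients.

\section{When can imaginaries be counted in one variable?}
In our notation, Johnson's criterion \cite[Theorem~2.3]{J} states that $\cU{\aleph_0}$ implies $\cI{\aleph_0}$ for $\aleph_0$-saturated $M$. Its proof uses nonstandard counting, together with an induction on a bound supplied by saturation. Johnson applied it to C-minimal expansions of ACVF. Halevi, Hasson and Peterzil later applied it to power-bounded $T$-convex fields \cite{HHP1} and to weakly o-minimal groups \cite{HHP2}, where they reduced the test to convex subgroups.

We remove the saturation hypothesis and determine all cardinals for which such a criterion holds.

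\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item $\cU\kappa$ implies $\cI\kappa$ in all structures if and only if $\kappa$ is regular.
\item $\cE\kappa$ implies $\cU\kappa$ in all structures if and only if $\kappa$ is a strong limit.
\item $\cE\kappa$ implies $\cI\kappa$ in all structures if and only if $\kappa$ is $\aleph_0$ or strongly inaccessible.
\end{enumerate}
\end{theorem}

For finite sets there is an explicit bound. Let $E$ be a definable equivalence relation on a subset $D$ of a product $X_1\times\dots\times X_n$ of interpretable sets, and put $Y=D/E$. For $a\in X_1\times\dots\times X_j$, define the \emph{slice}
\[ Y_a=\{y\in Y: \text{some tuple in the class $y$ begins with $a$}\}. \]
For $a$ of length $j-1$, define an equivalence relation $E_a$ on $X_j$ by
\[ x\mathrel{E_a}x' \iff Y_{ax}=Y_{ax'}. \]
These relations are definable uniformly in $a$ and in the parameters of $E$.

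\begin{theorem}\label{finite}
Suppose that $|Y|=N$ is finite. Then each $E_a$ has finitely many classes. If $k_j$ is the largest number of classes for $a$ of length $j-1$, then
\[ N\le k_1k_2\cdots k_n. \]
Consequently, a finite product of sets with bounded quotients has bounded quotients, and $M^{\eq}$ eliminates $\exists^\infty$ if and only if $M^1$ has bounded quotients.
\end{theorem}

Equivalence relations of unbounded finite index are the witnesses in Shelah's f.c.p.\ theorem for stable theories \cite[II.4.4]{S1}. The last equivalence in Theorem~\ref{finite} can also be deduced from Johnson's theorem, by replacing a finite family of sets with the atoms of the boolean algebra it generates; compare \cite[Lemma~3.3]{HHP2}. The proofs below do not use Johnson's theorem.

\begin{proof}[Proof of Theorem~\ref{finite}]
There are at most $2^N$ slices, so each $E_a$ has finitely many classes. If $a$ has length $j-1$, then $Y_a=\bigcup_x Y_{ax}$ is a union of at most $k_j$ distinct sets. Thus $|Y_a|\le k_j\max_x|Y_{ax}|$. The slice at the empty tuple is $Y$, and a slice at a tuple of length $n$ has at most one element. The bound follows. The remaining assertions follow from the uniform definability of the $E_a$ and Observation~\ref{basic}.
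\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (3) follows from (1) and (2). We prove the two implications here. The counterexamples for all other $\kappa$ are Propositions~\ref{singular} and~\ref{nonlimit}.

Suppose that $\kappa$ is regular and $\cU\kappa$ holds. We show by induction on $n$ that the condition $|Y|<\kappa$ is definable as $Y$ ranges over a definable family of quotients of subsets of $M^n$. This is clear for $n=0$. For $n>0$ and $y\in Y$, let
\[ \pi(y)=\{x\in M: y\in Y_x\}. \]
This is a nonempty subset of $M$. As $Y$ and $y$ vary, the codes of the sets $\pi(y)$ form a set of unary imaginaries.
\begin{claim}
$|Y|<\kappa$ if and only if $|\pi(Y)|<\kappa$ and $|Y_x|<\kappa$ for all $x\in M$.
\end{claim}
The forward direction is clear. For the converse, the fiber of $\pi$ over $u\in\pi(Y)$ is contained in $Y_x$ for any $x\in u$. So $Y$ is a union of fewer than $\kappa$ sets, each of size less than $\kappa$, and regularity gives the claim.

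The condition on $\pi(Y)$ is definable by $\cU\kappa$. Each $Y_x$ is a quotient of a subset of $M^{n-1}$, uniformly in $x$ and $Y$. So the condition on the slices is definable by induction. This proves $\cI\kappa$.

Now suppose that $\kappa$ is a strong limit and $\cE\kappa$ holds. Let $\F_a$ be a family of subsets of $M$, definable uniformly in $a$. Call two points $E_a$-equivalent if they lie in the same members of $\F_a$. Then
\[ |M/E_a|\le 2^{|\F_a|}\qquad\text{and}\qquad |\F_a|\le 2^{|M/E_a|}. \]
Hence $|\F_a|<\kappa$ if and only if $|M/E_a|<\kappa$, which proves $\cU\kappa$.
\end{proof}

By Theorem~\ref{finite}, a quotient of $M^n$ of finite size $N$ yields a finite quotient of $M^1$ of size at least $N^{1/n}$, using at most $n-1$ new parameters. Neither the exponent nor the number of parameters can be improved.

\begin{example}
Let $M$ be an equivalence relation with $k$ classes, all infinite. Then $M^n$ has a quotient of size $k^n$. Fix $m$ parameters from $M$. The automorphisms fixing them act 2-transitively on the other elements of each class. So a finite quotient of $M^1$ defined over these parameters has size at most $k+m$.
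\end{example}

\begin{example}
For $n\ge2$, let $M$ be the random coloring of the $n$-element subsets of a countable set with $N$ colors. Then $M^n$ has a finite quotient of size at least $N$. Let $C\subseteq M$ have at most $n-2$ elements. Given distinct $x,x'\notin C$ and distinct $z_1,z_2\notin C$, there is $z$ such that both $(z,z_1)$ and $(z,z_2)$ have the type of $(x,x')$ over $C$. So a $C$-definable equivalence relation on $M$ with finitely many classes has $M\setminus C$ inside one class, and has at most $n-1$ classes.
\end{example}

One might hope that it is enough for each individual quotient $M/E$ to have uniform finiteness. Proposition~\ref{single} shows that this is false, so families of equivalence relations are needed.

\section{Counterexamples}
All three counterexamples come from one construction, which hides a given set among the binary imaginaries.

Start with a structure $B$ in a countable language, with a sort $I$ of \emph{indices} and a sort $P$ of \emph{colors}. Suppose that $B$ has a relation assigning to each $i\in I$ a nonempty set $P_i\subseteq P$, and that these sets cover $P$. Let $\mu=|B|+\aleph_0$. For each $i$, take a \emph{block} $V_i$ of size $\mu$ and a coloring $f$ of its two-element subsets by $P_i$, such that:
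\begin{itemize}
\item[$(*)$] For distinct $v_1,\dots,v_m\in V_i$ and any $y_1,\dots,y_m\in P_i$, there are $\mu$ vertices $v\in V_i$ with $f(v,v_j)=y_j$ for all $j$.
\end{itemize}
To arrange this, identify $V_i$ with $\mu$ and partition it into pieces of size $\mu$, one for each instance of $(*)$. If $v$ lies in the piece of an instance and exceeds all its $v_j$, put $f(v,v_j)=y_j$. Color the remaining pairs arbitrarily.

Let $V$ be the disjoint union of the blocks, and let $\beta:V\to I$ send $V_i$ to $i$. Let $M$ be the set $V$ with the structure induced by $(V,B,\beta,f)$. Since $\beta$ and $f$ are onto $I$ and $P$, we may regard $B$ as part of $M^{\eq}$.

Call a finite subset $C$ of $V\cup B$ \emph{closed} if it is closed under $\beta$ and $f$. Adding elements of $B$, or deleting vertices, preserves this property. Two vertices $x,x'\notin C$ lie in the same \emph{$C$-cell} if they lie in the same block and $f(x,c)=f(x',c)$ for all $c\in C$ in that block. By $(*)$, cells have size $\mu$ in $M$ and are infinite in its elementary extensions.

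\begin{lemma}\label{cells}
The following hold in every elementary extension of $M$.
\begin{enumerate}
\item A sort-preserving bijection between closed sets is elementary if it commutes with $\beta$ and $f$ and restricts to a partial elementary map of $B$.
\item If $C$ is closed, then all elements of a $C$-cell have the same type over $C$. A $C$-definable equivalence relation on $V$ restricts on each $C$-cell either to equality or to the relation with one class.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\aleph_0$-saturation. The maps in (1) form a back-and-forth system. Indeed, an element of $B$ can be added to the domain by saturation. To add a vertex $x$, first add $\beta(x)$ and the colors $f(x,c)$ for $c$ in the domain, and then find an image for $x$ by $(*)$.

The first assertion of (2) follows from (1). Suppose that distinct $x,x'$ in a cell are equivalent, and let $y=f(x,x')$. By (1), every pair in the cell with color $y$ has the type of $(x,x')$ over $C$, and so is equivalent. By $(*)$, any two vertices of the cell are both joined to some third vertex of the cell by the color $y$. So they are equivalent.
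\end{proof}

\begin{proposition}\label{singular}
If $\kappa$ is singular, some structure satisfies $\cU\kappa$ but not $\cI\kappa$.
\end{proposition}
\begin{proof}
Give $I$ an equivalence relation $\approx$ with classes $I_n$, $n<\omega$, each of size $\operatorname{cf}\kappa$. Let the $P_i$ be pairwise disjoint infinite sets of size less than $\kappa$. For even $n$, make the sizes $|P_i|$, $i\in I_n$, cofinal in $\kappa$. For odd $n$, make them countable. Then $\mu=\kappa$. With $\approx$ and the natural map $P\to I$, the structure $B$ has quantifier elimination and an $\aleph_0$-categorical theory. By Lemma~\ref{cells}(1), the theory of $M$ is also $\aleph_0$-categorical, and every definable subset of $I/{\approx}$ is finite or cofinite. But $\bigcup_{i\in I_n}P_i$ has size at least $\kappa$ exactly when $n$ is even. So $\cI\kappa$ fails.

For $\cU\kappa$, let $\F_a$ be a family of subsets of $V$, defined uniformly from a tuple $a$ which includes all parameters. Let $C$ be the closed set generated by $a$, and put
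\[ S_a=C\cup I\cup\bigcup_{i\in C\cap I}P_i. \]
\begin{claim}
$|\F_a|<\kappa$ if and only if every member of $\F_a$ is definable over $S_a$.
\end{claim}
The set $S_a$ is uniformly definable and $M$ is $\aleph_0$-saturated, so the second condition depends only on the type of $a$. There are finitely many such types. Thus the claim implies $\cU\kappa$.

One direction holds because $|S_a|<\kappa$ and the language is countable. For the other, suppose that $|\F_a|<\kappa$ and $X\in\F_a$. Choose a closed $D\supseteq C$ over which $X$ is definable, with as few vertices as possible.

Suppose that $d\in D\setminus C$ is a vertex, and put $D_0=D\setminus\{d\}$. Write $X=X_d$ for a $D_0$-definable family $\{X_x\}_{x\in V}$. The $D_0$-cell of $d$ is $D_0$-definable, since $D$ is closed. For $x$ in this cell, $X_x$ belongs to $\F_a$. The cell has size $\kappa$, so $x\mapsto X_x$ is not injective on it. By Lemma~\ref{cells}(2), this map is constant on the cell. Then $X$ is definable over $D_0$, contrary to minimality. Hence $D$ and $C$ have the same vertices.

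Enlarge $D$ so that it contains the index of each of its colors, and let $D'=D\cap S_a$. By quantifier elimination in $B$, the type over $D\cap B$ of a tuple from $S_a\cap B$ is determined by its type over $D'\cap B$. For any vertex $x$, the elements $\beta(x)$ and $f(x,c)$, $c\in C$, lie in $S_a$. By Lemma~\ref{cells}(1), the type of $x$ over $D$ is therefore determined by its type over $D'$. By $\aleph_0$-categoricity, $X$ is definable over $D'\subseteq S_a$.
\end{proof}

\begin{proposition}\label{nonlimit}
If $\kappa$ is not a strong limit, some structure satisfies $\cE\kappa$ but not $\cU\kappa$.
\end{proposition}
\begin{proof}
Fix an infinite $\lambda$ with $\lambda<\kappa\le2^\lambda$. For $n<\omega$, take a set $P^{(n)}$ of size $\kappa$ if $n$ is even, and of size $\lambda$ if $n$ is odd. By Hausdorff's theorem, a subset of $P^{(n)}$ of size $\lambda$ carries a family $\{P_i\}_{i\in I_n}$ of $\kappa$ sets which is independent, in the sense that all nontrivial finite boolean combinations are infinite. Modify each $P_i$ by a finite subset of $P^{(n)}$, so that for any disjoint finite $F,G\subseteq P^{(n)}$ there are $\kappa$ indices $i\in I_n$ with $F\subseteq P_i$ and $G\cap P_i=\emptyset$. The family remains independent, and $|P_i|\le\lambda$.

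Each $(I_n,P^{(n)})$ is now a model of the theory of the random bipartite graph. Let $B$ be their disjoint union, with an equivalence relation $\approx$ whose classes are these graphs. Then $B$ has quantifier elimination and $\mu=\kappa$.

The map $y\mapsto\bigcup\{V_i:y\in P_i\}$ is injective, so $P$ is a set of unary imaginaries. We have $|P^{(n)}|\ge\kappa$ exactly when $n$ is even, while definable sets of $\approx$-classes are finite or cofinite. So $\cU\kappa$ fails.

Let $E_a$ be an equivalence relation on $V$, defined uniformly from a tuple $a$ which includes all parameters. Let $C$ be the closed set generated by $a$. Partition $V\setminus C$ into \emph{regions} of two kinds:
\begin{itemize}
\item the $C$-cells inside blocks $V_i$ with $i\in C$;
\item the unions of the blocks $V_i$, $i\notin C$, for which the $\approx$-class of $i$ and the set $P_i\cap C$ have given values.
\end{itemize}
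There are at most $\lambda$ regions. We claim that $|V/E_a|<\kappa$ if and only if each region lies inside one $E_a$-class. This condition is first-order in $a$, so the claim gives $\cE\kappa$.

Sufficiency is clear, so assume $|V/E_a|<\kappa$. A region of the first kind has size $\kappa$, and so lies inside one class by Lemma~\ref{cells}(2). A region of the second kind contains $\kappa$ blocks, so two of its vertices in different blocks are equivalent. By Lemma~\ref{cells}(1), all pairs from different blocks of the region have the same type over $C$. They are therefore all equivalent, and the region lies inside one class.
\end{proof}

\begin{proposition}\label{single}
There is an $\aleph_0$-saturated $M$ such that $M/E$ has uniform finiteness for every definable equivalence relation $E$ on $M^1$, but $M^{\eq}$ does not eliminate $\exists^\infty$.
\end{proposition}
\begin{proof}
Take $I=\{1,2,\dots\}$ and pairwise disjoint sets $P_i$ of size $i$, with no further structure. Carry out the construction and pass to an $\aleph_0$-saturated elementary extension. The family $\{P_i\}$ shows that $\exists^\infty$ is not eliminated.

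By Lemma~\ref{cells}(1), over a closed set all but finitely many indices with infinite $P_i$ have the same type. The other indices are $\emptyset$-definable. Thus $I$ is strongly minimal. Likewise, each infinite $P_i$ is strongly minimal. So $I$ and each $P_i$ have bounded quotients.

Let $E$ be definable over a closed set $C$. Let $W$ be the definable set which is the union of the $C$-cells lying inside single $E$-classes. The $C$-cells are definably parametrized by $I\setminus C$ together with a power of $P_i$ for each $i\in C$. By Theorem~\ref{finite} and Observation~\ref{basic}, the image of $W$ in $V/E$ has uniform finiteness.

Now let $Z\subseteq V/E$ be finite and definable over $C$ and a tuple $a$ of vertices. Let $D$ be the closed set generated by $C$ and $a$. Suppose that some vertex $x\notin W\cup D$ has its class in $Z$. By Lemma~\ref{cells}(2), the $D$-cell of $x$ consists of infinitely many pairwise inequivalent vertices, all with classes in $Z$. This is impossible. So at most $|C|+|a|$ elements of $Z$ lie outside the image of $W$, and $V/E$ has uniform finiteness.
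\end{proof}

\section{Hensel minimal fields}
Our first application is a transfer principle. Let $(K,v,\dots)$ be a nontrivially valued field, with any extra structure. Write $k$ for the residue field, $\Gamma$ for the value group, and $B(x,\gamma)=\{y:v(y-x)>\gamma\}$ for an open ball. As in \cite{CHR}, a finite set $C\subseteq K$ \emph{prepares} $X\subseteq K$ if every open ball disjoint from $C$ is contained in $X$ or disjoint from $X$.

Assume that every definable subset of $K$ is prepared by some finite set, and that $k$ and $\Gamma$ have bounded quotients. Fix a definable family of equivalence relations on $K$, and let $E$ be a member with finitely many classes, at least two. Below, ``bounded'' means bounded in terms of the family alone.

Call an open ball \emph{mixed} if it meets more than one class. Preparing each class gives a finite set which meets every mixed ball. Let $C$ be a minimal such set. The next argument is related to the treatment of sets of balls in \cite[\S3]{J}.

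\begin{lemma}
The size of $C$ is bounded.
\end{lemma}
\begin{proof}
By minimality, each $c\in C$ lies in a mixed ball containing no other point of $C$. Hence $B(c,v(c-c'))$ is mixed for all distinct $c,c'\in C$.

Let $\Delta$ be the set of values $\gamma=v(x-x')$, for $x\ne x'$, such that $B(x,\gamma)$ and $B(x',\gamma)$ are both mixed. Any two such balls meet $C$, so
\[ \Delta=\{v(c-c'):c,c'\in C,\ c\neq c'\}. \]
Thus $\Delta$ is finite. Its definition does not mention $C$, so $|\Delta|$ has a bound $p$.

For $x\in K$ and $t\in K^\times$, consider the residues of those $u$ in the valuation ring for which $B(x+tu,v(t))$ is mixed. Distinct residues give disjoint balls, each meeting $C$. So these residues form a finite subset of $k$, whose size has a bound $q\ge1$.

Let $C'\subseteq C$ have at least two points, and let $\gamma$ be the least valuation of a difference in $C'$. The open balls of radius $\gamma$ which meet $C'$ are mixed, so they split $C'$ into at most $q$ parts. Within each part the value $\gamma$ no longer occurs. By induction, $|C|\le q^p$.
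\end{proof}

\begin{lemma}
The number of classes of $E$ is bounded.
\end{lemma}
\begin{proof}
Let $Y_{c,\gamma}$ be the set of classes which contain a ball $B(x,\gamma)$ with $v(x-c)=\gamma$. After choosing an element of valuation $\gamma$, these balls are parametrized by $k^\times$. So $Y_{c,\gamma}$ is a quotient of a subset of $k$, uniformly, and its size has a bound $r$. For each $c$, the equivalence relation $Y_{c,\gamma}=Y_{c,\gamma'}$ on $\Gamma$ has finitely many classes, and their number has a bound $s$.

Given $x\notin C$, choose $c\in C$ maximizing $\gamma=v(x-c)$. The ball $B(x,\gamma)$ misses $C$, so it is not mixed, and the class of $x$ belongs to $Y_{c,\gamma}$. Therefore $|K/E|\le|C|(1+rs)$.
\end{proof}

Theorem~\ref{finite} now gives one direction of the following result, and Observation~\ref{basic} gives the other.

\begin{proposition}\label{ake}
Let $K$ be a nontrivially valued field, possibly with extra structure, in which every definable subset of $K$ is prepared by a finite set. Then $K^{\eq}$ eliminates $\exists^\infty$ if and only if $k$ and $\Gamma$ have bounded quotients.
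\end{proposition}

The hypothesis is part of the definition of $0$-h-minimality. It therefore holds in all Hensel minimal fields of equicharacteristic $0$, including pure henselian fields and their analytic expansions \cite[\S1.2]{CHR}. In a pure henselian field of equicharacteristic $0$, the field $k$ and the ordered group $\Gamma$ are stably embedded and carry no further structure \cite{vdD}. For these fields, $K^{\eq}$ eliminates $\exists^\infty$ if and only if both $k^{\eq}$ and $\Gamma^{\eq}$ do.

The hypothesis also holds in C-minimal expansions of ACVF in every characteristic, since a boolean combination of balls is prepared by one point from each ball. There $k$ is strongly minimal and $\Gamma$ is o-minimal, so Example~\ref{minimal} recovers \cite[Proposition~3.4]{J}. A transfer principle for weakly o-minimal fields appears in \cite[\S3]{HHP2}.

\section{Externally definable sets and $T$-convex fields}
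A $T$-convex field is an o-minimal expansion of a real closed field, together with a convex valuation ring closed under the $\emptyset$-definable continuous functions. At the end of \cite[\S3]{HHP2}, Halevi, Hasson and Peterzil ask whether such a field eliminates $\exists^\infty$ in the imaginary sorts when it is not power-bounded.\footnote{The power-bounded case is \cite[Proposition~A.5]{HHP1}. A parenthetical remark there anticipates a positive answer in general, but the later paper lists the question as open.} We show that it does, and that arbitrary externally definable sets can be allowed.

Let $K$ be an o-minimal expansion of a nontrivial ordered group. A subset of $K^n$ is \emph{externally definable} if it is the trace of a set definable in some $K^*\succeq K$. Let $K^{\Sh}$ be the expansion of $K$ by all such sets. By Baisalov--Poizat \cite{BP}, and more generally Shelah \cite{S2}, every set definable in $K^{\Sh}$ is externally definable. In particular, in a $K^{\Sh}$-definable family of subsets of $K$, the number of convex components is bounded.

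Call $e\in K^*\setminus K$ \emph{irrational} if the elements of $K$ below $e$ form a nonempty set with no maximum, and those above $e$ form a nonempty set with no minimum. ``Cut'' will mean cut in $K$. In the next lemma, ``$K$-definable'' refers to the o-minimal language.

\begin{lemma}\label{twosides}
Let $b\in(K^*)^d$ lie in a $K$-definable set $U$. Let $f_1,\dots,f_N$ be $K$-definable functions such that each $f_n(b)$ is irrational. Then there are $b',b''\in U(K)$ such that $f_n(b)$ lies between $f_n(b')$ and $f_n(b'')$ for at least $3^{-d}N$ indices $n$.
\end{lemma}
\begin{proof}
We use induction on $d$. The case $N=0$ is trivial, and $d=0$ forces $N=0$. Write $b=(c,e)$ with $e$ a single element. Let $L=\operatorname{dcl}(Kc)$, which is an elementary substructure of $K^*$ by definable choice. Put $g_n(s)=f_n(c,s)$.

Suppose that for some $s\in L$ with $(c,s)\in U$, the elements $g_n(s)$ and $g_n(e)$ realize the same cut for at least $N/3$ indices. Write $s=\sigma(c)$ with $\sigma$ a $K$-definable function. We finish by applying the induction hypothesis to those functions $f_n(z,\sigma(z))$, on the set $\{z:(z,\sigma(z))\in U\}$.

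So assume that there is no such $s$. In particular, $e\notin L$. Choose an open interval $J\ni e$, with endpoints in $L\cup\{\pm\infty\}$, such that $\{c\}\times J\subseteq U$ and every $g_n$ is monotone on $J$.

First suppose that there are $s^-<e<s^+$ in $J\cap L$. For at least $N/3$ indices, neither $g_n(s^-)$ nor $g_n(s^+)$ realizes the cut of $g_n(e)$. For each of these, monotonicity gives $u_n,w_n\in K$ with $u_n<g_n(e)<w_n$, such that one of $g_n(s^\pm)$ is at most $u_n$ and the other is at least $w_n$. Write $s^\pm=\sigma^\pm(c)$ with $K$-definable $\sigma^\pm$. The inequalities for $g_n(s^\pm)$ and the conditions $(c,s^\pm)\in U$ form a formula over $K$ satisfied by $c$. It is satisfied by some $c'\in K^{d-1}$, and the two points $(c',\sigma^\pm(c'))$ are as required.

Otherwise, by symmetry, $J\cap L$ lies to the right of $e$. Let $\alpha$ be the left endpoint of $J$, and let $\ell_n=\lim_{s\to\alpha^+}g_n(s)$. If $u<g_n(e)<w$ with $u,w\in K$, then the same inequalities hold for all $s$ just above $\alpha$, so $u\le\ell_n\le w$. Since $g_n(e)$ is irrational, $\ell_n$ belongs to $L$ and realizes the same cut. Write $\alpha=\alpha(c)$ and $\ell_n=\ell_n(c)$ using $K$-definable functions, where $\alpha$ may be the constant $-\infty$. Let $U'$ be the set of $z$ such that $(z,s)\in U$ for all $s$ just above $\alpha(z)$, and $f_n(z,s)\to\ell_n(z)$ as $s\to\alpha(z)^+$ for every $n$. Apply the induction hypothesis to the $\ell_n$ on $U'$, obtaining $c',c''$. Both sides of an irrational cut are open in $K$. So we may take $b'=(c',e')$ and $b''=(c'',e'')$, with $e',e''\in K$ just above $\alpha(c'),\alpha(c'')$ respectively.
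\end{proof}

\begin{lemma}\label{shelah}
In $K^{\Sh}$, the set $K$ has bounded quotients.
\end{lemma}
\begin{proof}
Let $\{E_a\}$ be a definable family of equivalence relations on $K$. Splitting each class into its convex components is a definable operation and preserves finiteness of the quotient. So we may assume that the classes are convex. Choose $b\in(K^*)^d$ and a formula $\phi$ of the o-minimal language such that, for $x,y,a$ in $K$,
\[ x\mathrel{E_a}y\iff K^*\models\phi(x,y,a,b). \]
By o-minimality, there are finitely many total definable functions $F(x,a,z)$ whose values include all boundary points of $\phi(x,K^*,a,z)$. For each such $F$, each $a$, and each $b'\in K^d$, put
\[ S(b')=\{x\in K: F(x,a,b')\text{ lies above the $E_a$-class of }x\}. \]
Let $r$ bound the number of convex components of all these sets, and also of the set of maxima and minima of $E_a$-classes.

Suppose that $E_a$ has classes $A_1<\dots<A_{N+1}$, and pick $x_n\in A_n$. The set of maxima and minima is finite, so it has at most $r$ elements. Hence for all but $2r$ indices $n\le N$, the class $A_n$ has no maximum and $A_{n+1}$ has no minimum. For such $n$, some boundary point $F(x_n,a,b)$ lies strictly between $A_n$ and $A_{n+1}$, and it is irrational. Fix $F$, and let $\Lambda$ be the set of these indices for which this $F$ works. It suffices to show that $|\Lambda|\le 8r\cdot3^d$.

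For $n\in\Lambda$, define $K$-definable functions
\[ f_n(z)=F(x_n,a,z),\qquad h_n(z)=F(f_n(z),a,z). \]
Let $U$ be the set of $z$ such that, for every $n\in\Lambda$, we have $x_n<f_n(z)<x_{n+1}$, and the formula $h_n(z)<x_{n+1}$ has the same truth value as at $z=b$. Then $U$ is $K$-definable and contains $b$.

Let $b'\in U(K)$. Call $n\in\Lambda$ \emph{good for $b'$} if $A_n\cup A_{n+1}$ is contained in $S(b')$ or disjoint from it. The set $S(b')$ has at most $2r$ boundary cuts, and each splits at most two of these unions. So at most $4r$ indices are not good. For good $n$ there are two possibilities.
\begin{itemize}
\item If $f_n(b')\in A_n$, then $x_n\notin S(b')$. Hence $f_n(b')\notin S(b')$, so $h_n(b')$ is not above $A_n$. Thus $h_n(b')<x_{n+1}$.
\item If $f_n(b')\in A_{n+1}$, then $x_n\in S(b')$. Hence $f_n(b')\in S(b')$, so $h_n(b')$ is above $A_{n+1}$. Thus $h_n(b')>x_{n+1}$.
\end{itemize}
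The truth value of $h_n(z)<x_{n+1}$ is constant on $U$. Therefore, if $n$ is good for both $b',b''\in U(K)$, then $f_n(b')$ and $f_n(b'')$ lie on the same side of $f_n(b)$. So they lie on opposite sides for at most $8r$ indices. Lemma~\ref{twosides} gives $3^{-d}|\Lambda|\le8r$.
\end{proof}

Convex sets are externally definable, and elimination of $\exists^\infty$ in the imaginary sorts passes to reducts. Combining Lemma~\ref{shelah} with Theorem~\ref{finite}, we obtain our last result.

\begin{proposition}
If $K$ is an o-minimal expansion of an ordered group, then $(K^{\Sh})^{\eq}$ eliminates $\exists^\infty$. In particular, the expansion of $K$ by any collection of convex sets eliminates $\exists^\infty$ in the imaginary sorts, and so does every $T$-convex field.
\end{proposition}

\end{document}
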